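\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\O{\mathcal{O}}
\def\P{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\begin{document}
\title{Very Free Curves on Fano Hypersurfaces via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's theorem that general Fano hypersurfaces are separably rationally connected in every characteristic. It uses a determinantal hypersurface in which a rational normal curve has the same Zariski neighborhood as a line in projective space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field, with no restriction on its characteristic, and $n\ge 2$.

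\begin{definition}
Let $X$ be a projective $k$-scheme. A morphism $f:\P^1\to X$ is a \emph{very free curve} if $X$ is smooth along its image and $f^*TX$ is ample. A smooth projective variety is \emph{separably rationally connected} if it carries a very free curve, cf.\ \cite{Kollar} IV.3.7.
\end{definition}

Smooth Fano varieties have this property in characteristic zero. Koll\'ar asked whether the same holds in characteristic $p$, and Waldron--Witaszek \cite{WW} recently gave a counterexample. To our knowledge the following case is still undecided; see \cite{STZ,BMR} for partial results.

\begin{question}
Does every smooth Fano hypersurface, that is, every smooth hypersurface of degree $d\le n$ in $\P^n$, carry a very free curve?
\end{question}

Zhu \cite{Zhu} settled the case of a general hypersurface with the next two theorems. The purpose of this note is to simplify their proof.

\begin{theorem}[Zhu]\label{mainn}
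On a general hypersurface $X\subset\P^n_k$ of degree $n$ there is a rational normal curve $f:\P^1\to X$ of degree $n$ with $f^*TX\cong\O(2)\oplus\O(1)^{\oplus(n-2)}$.
\end{theorem}

\begin{theorem}[Zhu]\label{main}
For $1\le d\le n$, a general hypersurface of degree $d$ in $\P^n_k$ is separably rationally connected.
\end{theorem}

As in \cite{Zhu}, we find one very free curve on one hypersurface, which may be singular, and then deform. The difficulty lies in showing that the curve is very free. Zhu does this by smoothing a configuration of $n$ lines while keeping track of normal bundles. Among the later proofs, Chen--Zhu \cite{CZ} use logarithmic geometry, and Tian \cite{Tian} combines the stability of $TX$ with the existence of free lines or conics. The closest to ours is that of Coskun--Riedl \cite{CR}, who also work with a rational normal curve $C$. They compute its normal bundle $N$ in $\P^n$, show that every map $N\to\O_{\P^n}(d)|_C$ comes from a form vanishing on $C$ when $d\ge3$, and determine the kernel of a general such map. Coskun--Smith \cite{CS} and Mioranci \cite{Mio} carry out versions of these steps with explicit formulas.

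Our proof needs none of these steps. Let $A(x)$ be an $n\times n$ matrix of linear forms on $\P^n$. The equations $A(x)y=0$ are linear both in $x\in\P^n$ and in $y\in\P^{n-1}$. Solving them for either variable identifies an open subset of $\{\det A=0\}$ with an open subset of $\P^{n-1}$. We write down an $A$ for which this open subset contains a whole line of $\P^{n-1}$, and a line is very free in any characteristic. The only computations are determinants of triangular matrices.

This parametrization of a determinantal hypersurface is classical \cite{Room}. For $n=3$ it is the plane model of a cubic surface, in which lines of $\P^2$ correspond to twisted cubics; see also \cite{Beauville}. What appears to be new is its application to separable rational connectedness.

\section{Linear Equations and Deformation Theory}

Both statements of this section are standard, and we prove them to keep the note self-contained. The first is Gaussian elimination.

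\begin{lemma}\label{kernel}
Let $M$ be a matrix of regular functions on a $k$-scheme $S$, with $m+1$ columns and of rank at least $m$ at every point. Let $K\subset S\times\P^m$ be the subscheme defined by $Mv=0$, where $v=[v_1:\dots:v_{m+1}]$.
\begin{enumerate}
\item If $M$ has $m$ rows, then $K$ projects isomorphically onto $S$.
\item If $M$ has $m+1$ rows, then $K$ projects isomorphically onto the subscheme $\{\det M=0\}$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are local on $S$, so we may assume that some $m\times m$ minor is a unit. Invertible row and column operations over $\O_S$ then bring $M$ to the form $(I_m\ \ 0)$ in case (1), and to $\operatorname{diag}(1,\dots,1,\det M)$ in case (2). Row operations do not change $K$, and column operations change it by an automorphism of $S\times\P^m$ over $S$. Now $K$ is given by $v_1=\dots=v_m=0$, together with $\det M=0$ in case (2).
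\end{proof}

Being local, the lemma also applies when each row of $M$ consists of sections of a line bundle.

By a \emph{rational normal curve of degree $e\ge1$} we mean a map $f=[f_0:\dots:f_n]$ from $\P^1$ to $\P^n$ whose components span $H^0(\P^1,\O(e))$.

\begin{prop}[cf.\ \cite{Kollar} II.1.7, IV.3.11]\label{deform}
If some hypersurface of degree $d$ in $\P^n$, possibly singular, carries a very free rational normal curve of degree $e$, then so does a general one.
\end{prop}

\begin{proof}
Let $H$ be the affine space of forms of degree $d$ on $\P^n$, and let $R\subset H^0(\P^1,\O(e))^{\oplus(n+1)}$ be the open set of spanning tuples. Let $Z\subset H\times R$ be the scheme of pairs $(F,f)$ defined by the equation $F(f)=0$ in $H^0(\P^1,\O(de))$ and by the open condition that the binary forms $(\partial_iF)(f)$ have no common zero. For such a pair, $X=\{F=0\}$ is smooth along $f$, and the Euler sequence gives exact sequences
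\begin{equation}\label{euler}
\begin{gathered}
0\longrightarrow E\longrightarrow\O(e)^{\oplus(n+1)}\xrightarrow{\ ((\partial_iF)(f))_i\ }\O(de)\longrightarrow0,\\
0\longrightarrow\O\xrightarrow{\ f\ }E\longrightarrow f^*TX\longrightarrow0.
\end{gathered}
\end{equation}
The curve $f$ is very free if and only if $H^1(\P^1,(f^*TX)(-2))=0$. By semicontinuity, the very free pairs form an open subset $Z^\circ\subset Z$, which is nonempty by hypothesis.

At a point of $Z^\circ$ the second sequence gives $H^1(E)=0$. By the first, the map
\[
H^0(\O(e))^{\oplus(n+1)}\longrightarrow H^0(\O(de)),\qquad (g_i)\longmapsto\sum g_i\cdot(\partial_iF)(f)
\]
is surjective. This map is the derivative of $F(f)$ with respect to $f$. Hence $Z^\circ\to H$ is smooth by the Jacobian criterion, and its image is a nonempty open set.
\end{proof}

\section{A Determinantal Example}

Let $X_n\subset\P^n$ be the subscheme defined by the determinant of the $n\times n$ matrix
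\[
A(x)=\begin{pmatrix}
x_0     & x_n &        &     & x_1\\
x_1     & x_0 & \ddots &     & x_2\\
\vdots  &     & \ddots & x_n & \vdots\\
x_{n-2} &     &        & x_0 & x_{n-1}\\
x_{n-1} & 0   & \cdots & 0   & x_n
\end{pmatrix}.
\]
The two outer columns are $(x_0,\dots,x_{n-1})$ and $(x_1,\dots,x_n)$. For $1<j<n$, column $j$ has $x_n$ in row $j-1$, $x_0$ in row $j$, and zeros elsewhere.

\begin{notation}
Let $y=[y_1:\dots:y_n]$ be coordinates on $\P^{n-1}$. Since $A(x)y$ is bilinear, there is an $n\times(n+1)$ matrix $B(y)$ of linear forms in $y$ with
\[
A(x)\,y=B(y)\,x.
\]
Define a rational normal curve $\nu:\P^1\to\P^n$ and a line $\lambda:\P^1\to\P^{n-1}$ by
\[
\nu(s,t)=[s^n:s^{n-1}t:\dots:t^n],\qquad \lambda(s,t)=[t:0:\dots:0:-s].
\]
Let $U\subset\P^n$ be the open set where $A$ has rank at least $n-1$, and let $V\subset\P^{n-1}$ be the open set where $B$ has rank $n$.
\end{notation}

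\begin{lemma}\label{rank}
For every $[s:t]\in\P^1$, the following hold.
\begin{enumerate}
\item $\nu(s,t)\in U$.
\item $\lambda(s,t)\in V$, and $A(\nu(s,t))\,\lambda(s,t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minor of $A$ that omits column $1$ and row $n-1$ equals $x_n^{n-1}$: expanding along the last row leaves a triangular matrix with $x_n$ on the diagonal. Where $x_n=0$, the upper left block of size $n-1$ is triangular with determinant $x_0^{n-1}$. So $U$ contains every point with $(x_0,x_n)\ne(0,0)$, and in particular $\nu(s,t)$.

(2) For $y=\lambda(s,t)$, the system $A(x)y=0$ reads
\begin{equation}\label{pencil}
t\,x_{i-1}-s\,x_i=0,\qquad i=1,\dots,n.
\end{equation}
It is solved by $x=\nu(s,t)$. Its coefficient matrix $B(y)$ has the maximal minors $t^n$ and $(-s)^n$, so it has rank $n$.
\end{proof}

\begin{prop}\label{example}
The scheme $X_n$ is a hypersurface of degree $n$ that contains $\nu$ in its smooth locus, and
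\[
\nu^*TX_n\cong\lambda^*T\P^{n-1}\cong\O(2)\oplus\O(1)^{\oplus(n-2)}.
\]
\end{prop}

\begin{proof}
Let $W\subset U\times V$ be the subscheme defined by $A(x)y=0$, or equivalently by $B(y)x=0$. By Lemma \ref{kernel}, applied to $A$ over $U$ and to $B$ over $V$, both projections
\[
X_n\longleftarrow W\longrightarrow\P^{n-1}
\]
are open immersions. By Lemma \ref{rank}, $(\nu,\lambda)$ maps all of $\P^1$ into $W$. Thus a neighborhood of $\nu$ in $X_n$ is isomorphic to a neighborhood of the line $\lambda$ in $\P^{n-1}$, by an isomorphism taking $\nu$ to $\lambda$. In particular $X_n$ is smooth of dimension $n-1$ along $\nu$, so the form $\det A$ of degree $n$ is nonzero, and $\nu^*TX_n\cong\lambda^*T\P^{n-1}$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{mainn}]
By Propositions \ref{example} and \ref{deform}, a general hypersurface $X$ of degree $n$ carries a very free rational normal curve $f$ of degree $n$. By \eqref{euler}, $f^*TX$ has degree $n(n+1)-n^2=n$. It is a sum of $n-1$ line bundles of positive degree, so these degrees are $2,1,\dots,1$.
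\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=1$ take a line. For $2\le d\le n$, let $Y\subset\P^n$ be the cone defined by the equation of $X_d\subset\P^d$, and let $f=[s^d:\dots:t^d:0:\dots:0]$. The equation does not involve $x_{d+1},\dots,x_n$, so $Y$ is smooth along $f$, and \eqref{euler} gives
\[
f^*TY\cong\nu^*TX_d\oplus\O(d)^{\oplus(n-d)}.
\]
This bundle is ample by Proposition \ref{example}. By Proposition \ref{deform}, a general hypersurface of degree $d$ in $\P^n$ carries a very free curve.
\end{proof}

This finishes the proof of both theorems. As a supplement, we show that using one matrix for each equation recovers the theorem of Chen--Zhu. Quadrics, which are treated separately in \cite{CR}, need no special care here.

\begin{prop}[\cite{CZ}]
If $d_1,\dots,d_c\ge2$ and $\sum d_j\le n$, then a general complete intersection of type $(d_1,\dots,d_c)$ in $\P^n_k$ is separably rationally connected.
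\end{prop}

\begin{proof}
The proof of Proposition \ref{deform} applies to tuples $(F_1,\dots,F_c)$ whose Jacobian matrix has rank $c$ along $f$, with $\bigoplus\O(d_je)$ in place of $\O(de)$. So does the passage to cones. It is therefore enough to give one example with $n=\sum d_j$.

Split a general basis of $H^0(\P^1,\O(n-1))$ into groups of sizes $d_1,\dots,d_c$. For the $j$-th group, say $g_1,\dots,g_d$, let $a_i$ and $b_i$ be the linear forms on $\P^n$ that pull back under $\nu$ to $sg_i$ and $tg_i$. Let $A_j$ be the $d\times d$ matrix of the same shape as $A$, with outer columns $(a_i)$ and $(b_i)$, and with $a_1,b_d$ replacing $x_0,x_n$ in the middle columns. The two minors of Lemma \ref{rank}(1) show that $A_j$ has rank at least $d-1$ outside $\{a_1=b_d=0\}$. The curve $\nu$ avoids this set, because $sg_1$ and $tg_d$ are coprime.

Put $P=\prod\P^{d_j-1}$, with coordinates $y^{(j)}$ on the $j$-th factor. The conditions $A_j(x)y^{(j)}=0$ amount to $n$ equations on $\P^n\times P$. Let $\lambda:\P^1\to P$ be given by $y^{(j)}=[t:0:\dots:0:-s]$ for all $j$. Along $\lambda$ the equations become $ta_i-sb_i=0$. They are obtained from \eqref{pencil} by the invertible constant matrix that expresses our basis in terms of monomials, so they have rank $n$ in $x$ and are solved by $\nu(s,t)$. Apply Lemma \ref{kernel}(2) to each $A_j$, and Lemma \ref{kernel}(1) to the whole system in $x$. As in Proposition \ref{example}, this identifies a neighborhood of $\nu$ in $\{\det A_1=\dots=\det A_c=0\}$ with a neighborhood of $\lambda$ in $P$. Since $P$ is smooth of dimension $n-c$ and $\lambda^*TP$ is ample, this is the required example.
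\end{proof}

\end{document}
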